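# A short construction of simple CLE in the punctured disc and the punctured plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sheffield, Watson and Wu constructed simple CLE in the punctured disc and in the punctured plane as limits of CLE in annuli, with a logarithmic coupling error. We prove both theorems by one elementary argument. It rests on the fact that deleting loops from a loop soup cannot create a cluster around the origin. It needs no estimate on the probability of the conditioning event, and it gives a power-law error, uniformly in $\kappa\in(8/3,4]$.

## 1. Introduction

### Setting

Fix $\kappa\in(8/3,4]$ and put $\theta=(6-\kappa)(3\kappa-8)/(4\kappa)\in(0,1/2]$. The Brownian loop measure is
$$\mu=\int_{\mathbb C}d^2w\int_0^\infty \frac{d\tau}{2\pi\tau^2}\,P_{w,\tau},$$
where $P_{w,\tau}$ is the law of a Brownian bridge of duration $\tau$ from $w$ to $w$. The loop soup $\mathcal L_U$ is the Poisson process of intensity $\theta\mu$ on the loops contained in $U$. (In [SW] and [SWW] the intensity parameter is $c=2\theta$.)

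A *configuration* is a countable set of loops. Two of its loops are in the same *cluster* if a finite chain of intersecting loops joins them. The *filling* $\widehat K$ of a bounded set $K$ is the complement of the unbounded component of $\mathbb C\setminus\overline K$. We say that $K$ *surrounds* $0$ if $0\in\widehat K$. A bounded configuration is *good* if none of its clusters surrounds $0$.

Write $A(r,R)=\{r<|z|<R\}$, and let $\eta_{r,R}$ be $\mathcal L_{A(r,R)}$ conditioned to be good. *CLE in the annulus*, denoted $\Gamma_{r,R}$, consists of the outer boundaries of the outermost clusters of $\eta_{r,R}$. It is a locally finite collection of disjoint, non-nested simple loops (see Appendix A). We treat two cases together.

| Case | $\Gamma_r$ | Window $W_\delta$ | Limit domain |
|---|---|---|---|
| disc | $\Gamma_{r,1}$ | $A(\delta,1)$ | $\mathbb D\setminus\{0\}$ |
| plane | $\Gamma_{r,1/r}$ | $A(\delta,1/\delta)$ | $\mathbb C\setminus\{0\}$ |

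### The previous result

Given a loop ensemble and a set $D$, let $D^*$ be $D$ minus the fillings of the loops not contained in $D$. The main result of Sheffield, Watson and Wu [SWW, Theorems 4.2 and 5.2] is that, in each case, there is an ensemble $\Gamma^\dagger$, unique in law, with the following property. For every $D\subset W_\delta$, one can couple $\Gamma^\dagger$ and $\Gamma_r$ so that their sets $D^*$, and their loops in $D^*$, agree except with probability at most
$$C\,\frac{\log(1/\delta)}{\log(1/r)}.\tag{1}$$

Their proof imports a quasi-multiplicativity estimate for the probability of being good, taken from Nacu and Werner [NW], and Lawler's asymptotics for the loop measure. The plane requires a separate submultiplicativity argument. The proof also treats the restriction of a conditioned soup to a smaller annulus as the conditioned soup of that annulus. The restriction carries the extra weight $\mathbb P(\text{large soup is good}\mid\text{small soup})$, so this step needs further justification.

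I know of no other proof. Recent work on fine properties of the gasket [AL, MY] addresses different questions.

### What is new

Let $\Gamma[W]$ be the set of loops of $\Gamma$ whose fillings meet $W$. Let $d_{\rm TV}$ denote the total variation distance between laws.

**Theorem.** *There is an absolute constant $\lambda\in(0,1]$ such that the following holds for every $\kappa\in(8/3,4]$, in both cases. There is a random collection $\Gamma^\dagger$ of disjoint, non-nested simple loops in the limit domain, unique in law, such that*
$$d_{\rm TV}\big(\Gamma^\dagger[W_\delta],\Gamma_r[W_\delta]\big)\le 4\,(r/\delta)^\lambda\qquad\text{for all }0<r<\delta<1.\tag{2}$$
*Consequently, $\Gamma^\dagger$ and $\Gamma_r$ can be coupled so that, except with probability at most $4(r/\delta)^\lambda$, their sets $D^*$ and their loops in $D^*$ agree for all $D\subset W_\delta$ simultaneously. Uniqueness holds even among limits in the weaker sense of [SWW].*

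To recover (1), put $a=\log(1/\delta)$ and $T=\log(1/r)$. We may assume $T>a$, since otherwise (1) is vacuous for $C\ge1$. Then
$$(r/\delta)^\lambda\le\frac1{1+\lambda(T-a)}\le\frac{a+1/\lambda}{T}.$$
This gives (1) for all $r$ whenever $\delta$ is bounded away from $1$. For $\delta\le1/2$ one can take $C=16/\lambda$. The same constant works for every $\delta\in(1/2,1)$ once $r\le(1-\delta)^{2/\lambda}$, because then $4(r/\delta)^\lambda\le 8a\,r^{\lambda/2}\le16a/(\lambda T)$.

No restriction near $\delta=1$ is printed in [SWW], but one is necessary. Appendix B shows that in both cases (1) is false, for every $C$, if $\delta$ and $r$ may tend to $1$ together. I do not determine the exact range of validity of (1) near $\delta=1$. Bound (2) holds without restriction.

The proof uses no result of [SWW] and neither of the two imported estimates. Its idea is as follows. Suppose that the clusters meeting a circle are good and stay in a band around it. Revealing them only removes possible loops from the rest of the soup, so the rest becomes *more* likely to be good. Each such outcome is therefore at least as likely after conditioning as before, whatever happens nearer the origin. This gives a fixed chance, at every scale, of forgetting the inner boundary.

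Iterating such a bound is Doeblin's classical method. Forgetting a conditioning scale by scale goes back at least to Kesten [K]. Lemmas 3 and 4 adapt the idea of a "thin" soup from [NW] and [KW, §2.1].

## 2. Preliminaries

We use three standard results.

- **(F1)** [LW] The loop soup is conformally invariant. In a bounded domain, the loops of diameter at least $d>0$ have finite $\mu$-mass.
- **(F2)** [SW] For $\theta\le1/2$, almost surely, the filling of each cluster of $\mathcal L_{\mathbb D}$ lies in a maximal one. The maximal fillings are disjoint closed Jordan domains in $\mathbb D$, and for each $d>0$ only finitely many have diameter at least $d$. Their boundaries form CLE in $\mathbb D$.
- **(F3)** (Harris–FKG; [LP, Theorem 20.4]) Decreasing events of a Poisson process are positively correlated. Equivalently, conditioning on a decreasing event cannot raise the probability of an increasing event.

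Two properties are immediate from the definition of goodness.

- **(G1)** A subconfiguration of a good configuration is good.
- **(G2)** If no loop of $\eta$ meets a loop of $\eta'$, then $\eta\cup\eta'$ is good exactly when both are good.

Let $\nu$ be $\theta\mu$ restricted to the loops that do not surround $0$, and let $\omega$ be a Poisson process of intensity $\nu$. By (F1), its law is invariant under scaling and under $z\mapsto1/z$. A good configuration contains no loop surrounding $0$, and in a soup those loops are independent of the others. Hence:

*The loops of $\omega$ in $A(r,R)$, conditioned to be good, have the law of $\eta_{r,R}$.*

Write $h(z)=\log(1/|z|)$ and $\mathbb T_t=\{h=t\}$. Let $\operatorname{Cl}(\eta,V)$ be the set of loops of $\eta$ whose clusters meet $V$.

**Lemma 1.** *If $W$ is an open annulus centred at $0$, then $\Gamma_{r,R}[W]$ is a function of $\operatorname{Cl}(\eta_{r,R},W)$. The function does not depend on $r$ or $R$.*

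*Proof.* Suppose the filling of a cluster $K$ meets $W$ but $K$ does not. Then $W$ lies in a bounded component of $\mathbb C\setminus\overline K$, so $K$ surrounds $0$, contradicting goodness. Thus $\Gamma_{r,R}[W]$ consists of the boundaries of the maximal fillings among the clusters meeting $W$. ∎

The next lemma is the usual Markov property of clusters.

**Lemma 2.** *Let $\eta$ be a Poisson process of loops, $\mathbb T$ a circle, and $S=\operatorname{Cl}(\eta,\mathbb T)$. Given $S$, the law of $\eta\setminus S$ is that of an independent copy of $\eta$ with all loops meeting $\mathbb T$ or a loop of $S$ deleted.*

*Proof.* Let $\mathcal A_0$ be the set of all possible loops meeting $\mathbb T$. Let $\mathcal A_{k+1}$ be the set of those meeting $\mathbb T$ or a loop of $\eta\cap\mathcal A_k$. This set is determined by $\eta\cap\mathcal A_k$. By induction and independence on disjoint sets, given $\eta\cap\mathcal A_k$, the rest of $\eta$ is Poisson with its intensity restricted to the complement of $\mathcal A_k$. Since $\eta\cap\mathcal A_k\uparrow S$, martingale convergence of the conditional Laplace functionals gives the claim. ∎

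## 3. Two facts about the unconditioned soup

In this section $C$ and $b$ denote positive absolute constants.

**Lemma 3.** *For all $t\in\mathbb R$ and $x>0$, the loops meeting both $\mathbb T_t$ and $\mathbb T_{t+x}$ have $\nu$-mass at most $\psi(x):=Cx^{-1}e^{-bx}$.*

*Proof.* A loop that does not surround $0$ avoids some simple rational polygonal path from $0$ to $\infty$. On the complement of that path, $w=-\log z$ has a conformal branch. By (F1), we may therefore compute with loops in the $w$-plane rooted in $\mathbb R+i[0,2\pi)$. Integrating over the root shows that the required mass is
$$\theta\int_0^\infty E_{0,\tau}\big[(H-x)^+;\,N\big]\,\frac{d\tau}{\tau^2}.$$
Here $H$ is the horizontal width of the bridge, and $N$ is the event that its image under $w\mapsto e^{-w}$ does not surround $0$.

The image of a Brownian path of duration $1$ fails to surround $0$ with some probability $q<1$, which does not depend on the starting point. The first half of the bridge has density at most $2$ with respect to Brownian motion. Hence $P_{0,\tau}(N)\le2q^{\lfloor\tau/2\rfloor}$.

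The variable $H/\sqrt\tau$ has a fixed law with a Gaussian tail. Cauchy–Schwarz gives
$$E_{0,\tau}\big[(H-x)^+;\,N\big]\le C\sqrt\tau\,e^{-b(x^2/\tau+\tau)}\le C\sqrt\tau\,e^{-bx}\,e^{-bx^2/(2\tau)}.$$
Finally, $\int_0^\infty\tau^{-3/2}e^{-bx^2/(2\tau)}\,d\tau$ is a constant multiple of $1/x$. ∎

**Lemma 4.** *There is an absolute constant $\varepsilon\in(0,1/2]$ such that, with probability at least $\varepsilon$, the configuration $\operatorname{Cl}(\omega,\mathbb T_0)$ lies in $\{|h|<1\}$ and is good.*

*Proof.* The event is decreasing, so we may take $\theta=1/2$. It contains the intersection of three decreasing events:

1. The loops of $\omega$ in $\{|h|<1\}$ form a good configuration.
2. No cluster of $\omega$ meets both $\mathbb T_0$ and $\mathbb T_1$.
3. No cluster of $\omega$ meets both $\mathbb T_{-1}$ and $\mathbb T_0$.

By (F3) and scaling, it suffices to show that the first two have positive probability.

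For the first, we show that $\mathcal L_{A(r,1)}$ is good with positive probability for every $r$. Otherwise $r\mathbb D$ would almost surely lie inside a single loop of CLE in $\mathbb D$. By (F1), so would each of countably many Möbius images of $r\mathbb D$ that cover $\mathbb D$. By connectedness, $\mathbb D$ would then lie inside one loop, contradicting (F2).

For the second, (F2) gives $x\in(0,1)$ such that, with positive probability, no chain of loops of $\omega$ contained in $\mathbb D$ joins $\mathbb T_1$ to $\mathbb T_x$. By Lemma 3, with positive probability no loop of $\omega$ meets both $\mathbb T_x$ and $\mathbb T_0$. These events concern disjoint sets of loops, so they are independent. Together they exclude a chain from $\mathbb T_1$ to $\mathbb T_0$: stopped at its first loop meeting $\mathbb T_x$, such a chain would lie in $\mathbb D$. ∎

**Choice of $\lambda$.** If $Y\ge0$ satisfies $\mathbb P(Y>x)\le4\psi(x)$ for all $x>0$, then
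$$\mathbb E e^{\lambda Y}\le1+\lambda\int_0^\infty e^{\lambda x}\min\{1,4\psi(x)\}\,dx.$$
The right side tends to $1$ as $\lambda\downarrow0$. Fix an absolute $\lambda\in(0,1]$ such that every such $Y$ satisfies
$$(1-\varepsilon)\,\mathbb E e^{\lambda(Y+2)}\le1.\tag{3}$$

## 4. Forgetting the inner boundary

Fix $u<0$, and let $\omega_t$ be the set of loops of $\omega$ in $\{u<h<t\}$. For a deterministic bounded configuration $\xi$, let
$$Q_t^\xi=\text{the law of }\eta=\xi\cup\omega_t\text{ conditioned to be good}.$$
We use this notation only when the conditioning event has positive probability.

**Restarting at a level.** Suppose that $0<s\le t$ and that $\xi$ lies in $\{h\ge s\}$. Let $\zeta$ be the set of loops of $\eta$ that meet $\{h\ge s\}$. Let $X$ be the least $x\ge0$ such that $\zeta$ lies in $\{h\ge s-x\}$. Then
$$Q_t^\xi(\,\cdot\mid\zeta)=Q_s^\zeta,\qquad Q_t^\xi(X>x)\le\psi(x).\tag{4}$$
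The identity holds because, before conditioning, $\eta=\zeta\cup\omega_s$ with $\zeta$ independent of $\omega_s$. For the inequality, $X>x$ requires a loop of $\omega_t$ that meets both $\mathbb T_s$ and $\mathbb T_{s-x}$. That event is increasing and goodness is decreasing, so (F3) and Lemma 3 apply.

**Proposition 5.** *Let $F$ be an event determined by $\operatorname{Cl}(\eta,\{h<0\})$. If $m\le t$ and $\xi,\xi'$ lie in $\{h\ge m\}$, then*
$$\big|Q_t^\xi(F)-Q_t^{\xi'}(F)\big|\le e^{-\lambda(m-2)}.$$

*Proof.* We use induction on $\lceil m/2\rceil$. The claim is trivial for $m\le2$, so let $m>2$. Put
$$Q=Q_t^\xi,\qquad B=\{m-2<h<m\},\qquad S=\operatorname{Cl}(\eta,\mathbb T_{m-1}).$$
Let $G$ be the event that $S$ lies in $B$ and is good. Adding or removing loops that avoid $B$ changes neither $G$ nor, on $G$, the configuration $S$. In particular, $\xi$ affects neither.

*Step 1: a part of mass $\varepsilon$ forgets $\xi$.* Let $\sigma$ be the law of $S$ for the unconditioned soup $\omega_t$, restricted to $G$. It does not depend on $\xi$. Since $G$ is decreasing, Lemma 4 and scaling show that its total mass $|\sigma|$ is at least $\varepsilon$.

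For a fixed value of $S$, let $\omega_t^S$ be $\omega_t$ with all loops meeting $\mathbb T_{m-1}$ or a loop of $S$ deleted. By (G1),
$$Z(S):=\mathbb P(\xi\cup\omega_t^S\text{ is good})\ \ge\ \mathbb P(\xi\cup\omega_t\text{ is good})=:Z.\tag{5}$$
This is the key inequality. By Lemma 2 and (G2), the law of $S$ under $Q$, restricted to $G$, is $\frac{Z(S)}{Z}\,\sigma(dS)$. Define
$$g=\frac{\varepsilon}{|\sigma|}\,\frac{Z}{Z(S)}\ \text{ on }G,\qquad g=0\ \text{ off }G.$$
Then $0\le g\le1$ by (5), and
$$Q[g]=\varepsilon,\qquad Q[g\mathbf 1_F]=\frac{\varepsilon}{|\sigma|}\int Q(F\mid S)\,\sigma(dS).$$

Given $S$, on $G$, the remaining loops have the law of $\xi\cup\omega_t^S$ conditioned to be good. None of them meets $\mathbb T_{m-1}$. The loops on the two sides of this circle are independent before conditioning, and by (G2) they remain independent afterwards. All of $\xi$ is on the side $\{h>m-1\}$. Since $S$ lies in $\{h>0\}$, the event $F$ depends only on the remaining loops on the other side. Hence $Q(F\mid S)$ does not depend on $\xi$, and neither does $Q[g\mathbf 1_F]$.

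*Step 2: the remaining part restarts.* Apply (4) at level $s=m-2$. The loops outside $\zeta$ avoid $B$, so $g$ is a function of $\zeta$. Therefore
$$Q(F)=Q[g\mathbf 1_F]+(1-\varepsilon)\,\widetilde Q\big[Q_s^\zeta(F)\big],\qquad\text{where }\widetilde Q=\frac{1-g}{1-\varepsilon}\,Q.$$
Here $\widetilde Q$ is a probability measure and $\widetilde Q\le2Q$.

Write the same formula for $\xi'$ and subtract. The first terms cancel by Step 1. Sample $(\zeta,X)$ and $(\zeta',X')$ independently from the two measures $\widetilde Q$ and $\widetilde Q'$, and put $Y=\max(X,X')$. By (4), $\mathbb P(Y>x)\le4\psi(x)$. Both $\zeta$ and $\zeta'$ lie in $\{h\ge s-Y\}$, and $s-Y\le s=m-2$. The induction hypothesis and (3) give
$$\begin{aligned}\big|Q_t^\xi(F)-Q_t^{\xi'}(F)\big|&\le(1-\varepsilon)\,\mathbb E\big|Q_s^\zeta(F)-Q_s^{\zeta'}(F)\big|\\&\le(1-\varepsilon)\,\mathbb E e^{-\lambda(s-Y-2)}\le e^{-\lambda s}.\end{aligned}$$
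This completes the induction. ∎

## 5. Proof of the theorem

**Comparing annuli.** Let $0<t<t'$, and let $F$ be as in Proposition 5. Restart $Q_{t'}^\varnothing$ at level $t$. By (4), Proposition 5 and (3),
$$\big|Q_{t'}^\varnothing(F)-Q_t^\varnothing(F)\big|\le\mathbb E\big|Q_t^\zeta(F)-Q_t^\varnothing(F)\big|\le\mathbb E e^{-\lambda(t-X-2)}\le2e^{-\lambda t}.$$
The outer level $u<0$ was arbitrary. Scaling by $\delta$ gives, for all $0<r'<r<\delta<R$,
$$d_{\rm TV}\Big(\operatorname{Cl}\big(\eta_{r,R},\{|z|>\delta\}\big),\ \operatorname{Cl}\big(\eta_{r',R},\{|z|>\delta\}\big)\Big)\le2(r/\delta)^\lambda.\tag{6}$$

In the disc case, take $R=1$. In the plane case, pass from $A(r,1/r)$ to $A(r',1/r)$ by (6), and then to $A(r',1/r')$ by the image of (6) under $z\mapsto1/z$. Each step changes the law of the clusters meeting $W_\delta$ by at most $2(r/\delta)^\lambda$. By Lemma 1, in both cases,
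$$d_{\rm TV}\big(\Gamma_r[W_\delta],\Gamma_{r'}[W_\delta]\big)\le4(r/\delta)^\lambda.\tag{7}$$

**Existence.** Encode an ensemble by listing, for each rational point, the filled loop containing it, or the empty set if there is none. Ensembles then take values in a standard Borel space.

By (7), for each $n\ge2$ the law of $\Gamma_r[W_{1/n}]$ converges in total variation as $r\to0$. The limits are consistent in $n$. Kolmogorov's extension theorem gives ensembles $\Gamma^{(n)}$ with these laws such that $\Gamma^{(n+1)}[W_{1/n}]=\Gamma^{(n)}$. Set $\Gamma^\dagger=\bigcup_n\Gamma^{(n)}$, so that $\Gamma^\dagger[W_{1/n}]=\Gamma^{(n)}$. Letting $r'\to0$ in (7) proves (2).

Limits in total variation preserve almost sure properties. So the loops of $\Gamma^\dagger$ lie in the limit domain, are simple, disjoint and non-nested, and do not surround $0$. They are also locally finite in the spherical metric, because a loop that misses $W_{1/n}$ has spherical diameter $O(1/n)$.

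**Coupling.** Take a maximal coupling of the two laws in (2), and extend it to the full ensembles using their conditional laws. For every $D\subset W_\delta$, both $D^*$ and the loops in $D^*$ are determined by $\Gamma[W_\delta]$. This gives the stated coupling.

**Uniqueness.** Take $D=W_\delta$. In a disjoint, non-nested ensemble, the loops in $D^*$ are exactly the loops contained in $W_\delta$. Convergence in the sense of [SWW] therefore determines the law of these loops for every $\delta$. They increase to the whole ensemble as $\delta\downarrow0$, so the law of the ensemble is determined. ∎

## Appendix A. CLE in an annulus consists of disjoint simple loops

This is part of the definition in [SWW]. We check it for completeness.

By (F2) and inversion, for each $d>0$ the clusters of $\mathcal L_{A(r,R)}$ of diameter at least $d$ stay a positive distance from the inner circle. Hence so do the clusters meeting $W=A(\rho,R)$, for each $\rho\in(r,R)$.

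Complete the soup to $\mathcal L_{R\mathbb D}$. Every added loop meets $r\overline{\mathbb D}$. So by (F1), with positive conditional probability no added loop meets $W$ or these clusters. The law of $\Gamma_{r,R}[W]$ is therefore absolutely continuous with respect to the corresponding law for CLE in $R\mathbb D$. Letting $\rho\downarrow r$ gives simplicity, disjointness and non-nesting. Together with the previous paragraph, it also gives local finiteness.

## Appendix B. Bound (1) needs a restriction near $\delta=1$

This appendix is not used in the proof of the theorem.

**Proposition 6.** *In both cases, for every $C$, the coupling bound (1) fails for some $0<r<\delta^2<1$ and some $D\subset W_\delta$.*

*Proof.* For $M>2$, let $\Sigma_M$ be the strip $\{0<\operatorname{Re}w<M\}$ in the disc case, and $\{|\operatorname{Re}w|<M\}$ in the plane case. Let $J$ be the segment from $1/2$ to $1/2+i$. Let $\pi_M$ be the probability that $J$ lies in a single filled loop of CLE in $\Sigma_M$.

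We have $\pi_M<1$. Otherwise, by vertical translation invariance, one filled loop would contain a whole line. The soup in $\Sigma_{2M}$ is the soup in $\Sigma_M$ together with independent extra loops, and with positive probability one of these surrounds $J$. Hence $\pi_M<\pi_{2M}$.

The map $\phi(w)=e^{-aw}$ wraps $\Sigma_M$ onto the annulus of $\Gamma_r$, where $r=e^{-aM}$. Put $\delta=e^{-a}$. Fix $n\ge2$, and let $D\subset W_\delta$ consist of the $n$ rotations of $\phi(J)$ by multiples of $2\pi/n$. For small $a$ these are disjoint arcs. By Sierpiński's theorem, an arc is not a countable disjoint union of two or more nonempty closed sets. So an arc of $D$ misses $D^*$ exactly when it lies in a single filled loop.

We claim that, as $a\to0$, the indicators of these $n$ events converge in law to independent Bernoulli$(\pi_M)$ variables.

- The conditioning is negligible. If $\mathcal L_{A(\rho,1)}$ is not good, a loop of CLE in $\mathbb D$ surrounds $\rho\mathbb D$. By (F2), the probability of this tends to $0$ as $\rho\uparrow1$.
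- The largest diameter of a Brownian loop in the annulus tends to $0$ in probability. This follows from (F1), since no Brownian loop lies in the unit circle.
- Cut the annulus into $n$ sectors, namely the rotations of $\phi(\Sigma_M\cap\{|\operatorname{Im}w|<\pi/(na)\})$. By (F1), their soups can be realised as images of restrictions of $n$ independent soups in $\Sigma_M$. In each strip soup, the clusters meeting the cross-section $\{|\operatorname{Im}w|<2\}$ have bounded union, by (F2). With probability tending to $1$, their images lie in the middle half of the sector, and no loop leaving the sector reaches that middle half. These images are then exactly the clusters of the annulus soup that meet the image of the cross-section.

Each cross-section reaches the boundary, so the clusters meeting it decide whether its arc lies in a filled loop. This proves the claim.

Now compare $r=e^{-aM}$ with $r=e^{-2aM}$. Let $a\to0$ and then $n\to\infty$. By the claim and the law of large numbers, the total variation distance between the two laws of $D^*$ tends to $1$. But (1) and the triangle inequality would bound it by $3C/(2M)$. This is a contradiction when $M>2C$. ∎
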